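\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\cav}{cav}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Bayesian Persuasion with Mediators:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arieli, Babichenko, and Sandomirskiy showed that the value of a sender who reaches a receiver through a strategic mediator is a concavification over affine dominating beliefs. We prove this theorem with a finite linear program and a convergent subsequence, in place of the theory of extreme points of sets of measures. For any number of mediators, a short induction gives their recursive formula for approximate equilibria, and for exact equilibria whenever these exist. An example shows that their assertion of existence fails for two mediators.
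\end{abstract}

\section{Introduction}

In Bayesian persuasion (Aumann and Maschler~\cite{AM}; Kamenica and Gentzkow~\cite{KG}), the party who designs the information also delivers it, and her value is the concave envelope of her indirect utility. Information often takes a longer route: a laboratory's findings may reach a minister only after an agency has summarized them. Arieli, Babichenko, and Sandomirskiy~\cite{ABS}, henceforth ABS, model such a route as a chain
$$S\to M_1\to\ldots\to M_n\to R,$$
in which each mediator $M_i$ commits to a garbling of what she is told.

Their main theorem concerns one mediator and a finite set of states $\Omega$. It says that the sender's value is still a concavification over $|\Omega|$ beliefs, now restricted so that the mediator gains nothing by pooling them. It is easy to see that the sender can secure this amount. The work lies in showing that she cannot do better with more signals, possibly a continuum of them. The proofs known to us do this by locating an extreme point in an infinite-dimensional set of measures.

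We give an elementary proof of this theorem, under the same assumptions (Theorem~\ref{th_one}). Cut the simplex of beliefs into finitely many small cells, and let a linear program select $|\Omega|$ of them. If the mediator does not want to garble, she does not want to pool the selected cells, in any proportions. As the cells shrink, they converge to the $|\Omega|$ beliefs that the theorem requires. The same limit shows that the optimum is attained.

ABS also give a recursive formula for $n$ mediators. We prove it for $\varepsilon$-equilibria with arbitrary bounded measurable utilities, and for exact equilibria whenever they exist (Theorem~\ref{th_many}). One further assertion of ABS cannot be proved, because it is false for $n\geq2$: continuity of utilities does not ensure that an exact equilibrium in their sense exists, or that the maximum in the recursive formula is attained (Example~\ref{ex}). The one-mediator theorem is unaffected.

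\subsection{Related work}

\paragraph{Earlier proofs.} The closest work is Appendix~C of ABS. There, the belief distributions that the mediator leaves intact are first characterized by their supports, through two successive approximations (Lemma~C.5). The support is then reduced to $|\Omega|$ points by Bauer's maximum principle and Winkler's theorem~\cite{Winkler} on extreme points of moment sets (Lemma~C.6). Attainment of the optimum is derived from weak compactness of the set of these distributions (Lemma~C.3). Our proof needs none of these three steps.

\paragraph{Inattentive receivers.} As ABS acknowledge, the reduction to $|\Omega|$ beliefs goes back to Lipnowski, Mathevet, and Wei~\cite{LMW1,LMW2}, whose receiver garbles information to save on attention. The proof in the online appendix of~\cite{LMW1} studies the garbling correspondence and measures on the space of belief distributions. It covers infinite state spaces, which ours does not.

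\paragraph{Borrowed ingredients.} The two incentive arguments in Lemma~\ref{lm_pool} are not new. They are adapted from the proof of Lemma~C.5 of ABS; see also~\cite{LMW1,LMW2}. Bounding the number of signals by a vertex of a linear program is the Carath\'eodory argument familiar from~\cite{KG}. Our contribution to the proof is to apply both to cells, before any limit is taken, so that the reduction becomes finite-dimensional.

\paragraph{Sequential persuasion.} Mylovanov and Zapechelnyuk~\cite{MZ} also reduce a game with a garbling second mover to a constrained problem of the first mover. Mahzoon~\cite{Mahzoon} obtained, independently of ABS, a revelation principle and recursive constraints for chains with finitely many actions. Li and Norman~\cite{LN} and Wu~\cite{Wu} use similar recursions when later movers add information. Our Lemma~\ref{lm_menu} is a compact form of this common backward induction. Yang and Yang~\cite{YY} develop an extreme-point theory for nested problems of this kind, and show that its key structural property holds for adding information but fails for garbling.

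\section{Model}

The model is that of ABS. A state $\omega$ is drawn from a finite set $\Omega$ according to a prior $p\in\Delta(\Omega)$. We write $d=|\Omega|$. Agent $0$ is the sender, agents $1,\ldots,n$ are the mediators, and agent $n+1$ is the receiver. The sender observes $\omega$, and each later agent observes only the signal of the agent before her.

A \emph{policy} of agent $i\leq n$ consists of a measurable space of signals and a Markov kernel from her observation to this space. The \emph{full-revelation policy} forwards the observation unchanged. Policies are announced publicly in the order $0,1,\ldots,n$, before $\omega$ is drawn. A \emph{history} of agent $i$ lists the policies announced before hers, and a \emph{strategy} assigns a policy to each history.

\subsection{Indirect utilities and equilibria}

As in ABS, we fix the receiver's reply as a function of her posterior $q\in\Delta(\Omega)$ and take the resulting indirect utilities as primitives. These are bounded measurable functions $v_S,v_{M_1},\ldots,v_{M_n}$ on $\Delta(\Omega)$. The \emph{outcome} of a play is the distribution $\mu$ of the receiver's posterior. It gives an agent with indirect utility $v$ the payoff $\E_\mu[v]=\int v\,\mathrm{d}\mu$.

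\begin{definition}\label{def_eq}
Let $\varepsilon\geq0$. A profile of strategies is an \emph{$\varepsilon$-equilibrium} if, at every history,
\begin{itemize}
\item[(E1)] the chosen policy is an $\varepsilon$-best reply: given the strategies of later agents, no other policy raises the mover's payoff by more than $\varepsilon$;
\item[(E2)] a mediator chooses full revelation whenever it is an $\varepsilon$-best reply.
\end{itemize}
An \emph{equilibrium} is a $0$-equilibrium.
\end{definition}

This is the subgame perfect $\varepsilon$-equilibrium with refined tie-breaking of ABS (Definition~A.2). Their regularity condition is the following.

\begin{assumption}\label{as}
The function $v_S$ is upper semicontinuous, and each $v_{M_i}$ is continuous.
\end{assumption}

For distributions of beliefs $\mu$ and $\nu$, we write $\nu\preceq\mu$, and call $\nu$ a \emph{contraction} of $\mu$, if $\E_\nu[\varphi]\leq\E_\mu[\varphi]$ for every continuous convex $\varphi$ on $\Delta(\Omega)$. This relation is transitive and preserves the mean. It describes what garbling can achieve; see Appendix~\ref{app_blackwell}.

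\section{One Mediator}

Let $n=1$ and write $M=M_1$. By \emph{weights} we mean non-negative numbers with sum one.

\begin{definition}
Beliefs $q_1,\ldots,q_d$ are \emph{affine dominating} with respect to $f\colon\Delta(\Omega)\to\mathbb{R}$ if
$$f\Big(\sum_{k=1}^d\beta_kq_k\Big)\leq\sum_{k=1}^d\beta_kf(q_k)\qquad\text{for all weights }\beta_1,\ldots,\beta_d.$$
\end{definition}

Let $D$ consist of the tuples that are affine dominating with respect to $v_M$, and put
\begin{equation}\label{eq_cav}
\cav_D[v_S](p)=\max\Big\{\sum_{k=1}^d\alpha_kv_S(q_k)\ \Big|\ (q_1,\ldots,q_d)\in D,\ \ \alpha\text{ are weights},\ \ \sum_{k=1}^d\alpha_kq_k=p\Big\}.
\end{equation}

\begin{theorem}[ABS, Theorem 3.2]\label{th_one}
Under Assumption~\ref{as}, for every prior $p$, the maximum in~\eqref{eq_cav} is attained, an equilibrium exists, and every equilibrium gives the sender $\cav_D[v_S](p)$.
\end{theorem}

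The proof is in Appendix~\ref{app_one}. It rests on the following point. The mediator may pool as little probability as she likes, so she can mix any cells of positive probability in any proportions. The inequality saying that she does not gain from this therefore does not involve the probabilities of the cells. This leaves us free to reweight the cells in the sender's favor, subject only to keeping the mean at $p$. That is a linear program with $d$ equations, so $d$ cells are enough.

The equilibrium constructed in the proof also gives Corollary~3.3 of ABS.

\begin{corollary}\label{cor}
Under Assumption~\ref{as}, there is an equilibrium in which the sender uses at most $|\Omega|$ signals and the mediator forwards them unchanged.
\end{corollary}

\section{More Than One Mediator}

For $\varepsilon\geq0$, let $\M^\varepsilon_{n+1}$ be the set of all belief distributions. For $i=n,\ldots,1$, let
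$$\M_i^\varepsilon=\Big\{\mu\in\M_{i+1}^\varepsilon\ \Big|\ \E_\mu[v_{M_i}]\geq\E_\nu[v_{M_i}]-\varepsilon\ \text{ for all }\nu\in C_i^\varepsilon(\mu)\Big\},$$
where, for $0\leq i\leq n$,
$$C_i^\varepsilon(\mu)=\big\{\nu\in\M_{i+1}^\varepsilon\ \big|\ \nu\preceq\mu\big\}.$$
Each $\M_i^\varepsilon$ contains the point mass $\delta_p$, whose only contraction is itself. Define
\begin{equation}\label{eq_cav_many}
\cav_{\M_1^\varepsilon}[v_S](p)=\sup\big\{\E_\mu[v_S]\ \big|\ \mu\in\M_1^\varepsilon,\ \E_\mu[q]=p\big\}.
\end{equation}

\subsection{The value for a chain of mediators}

\begin{theorem}\label{th_many}
Let $n\geq1$, and let the indirect utilities be bounded and measurable.
\begin{itemize}
\item[(i)] For $\varepsilon>0$, there exist $\varepsilon$-equilibria, and the supremum of the sender's payoff over them is $\cav_{\M_1^\varepsilon}[v_S](p)$.
\item[(ii)] For $\varepsilon=0$, every equilibrium gives the sender $\cav_{\M_1^0}[v_S](p)$. An equilibrium exists if and only if the supremum in~\eqref{eq_cav_many} is attained and, for every mediator $i$ and every $\mu$ with mean $p$, the payoff $\E_\nu[v_{M_i}]$ attains a maximum over $\nu\in C_i^0(\mu)$.
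\end{itemize}
\end{theorem}

Part~(i) is the statement for discontinuous utilities in Theorems~C.1 and~D.1 of ABS. Part~(ii) is a corrected form of their Theorem~4.2. The proof, in Appendix~\ref{app_many}, shows that an agent whose beliefs have distribution $\mu$ in effect picks the outcome from $C_i^\varepsilon(\mu)$. Both bounds on the value follow from this one fact.

ABS assert that Assumption~\ref{as} makes the sets $\M_i^0$ closed and hence guarantees an equilibrium (Section~4.1 and Lemma~D.3 there). The following example refutes both assertions.

\begin{example}[No equilibrium with two mediators]\label{ex}
Let $\Omega=\{0,1\}$, identify a belief with the probability $q$ of state $1$, and take $p=\frac16$. Let
$$v_S(q)=q^2,\qquad v_{M_1}(q)=\max\big\{0,\ \tfrac16-|q-\tfrac12|\big\},\qquad
v_{M_2}(q)=\begin{cases}|q-\frac16|-\frac16,& q\leq\frac13,\\ 0,&\frac13\leq q\leq\frac23,\\ q-\frac23,& q\geq\frac23.\end{cases}$$
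These functions are continuous. They arise if the receiver picks $a\in[0,1]$ to minimize the expectation of $(a-\omega)^2$, so that $a=q$ is her only best reply, and the others get $v_S(a)$, $v_{M_1}(a)$, and $v_{M_2}(a)$.

For $0\leq r\leq\frac19$, let $\mu^r$ be the distribution on $\{r,1\}$ with mean $p$. Thus $\mu^0$ is full information. We apply Lemma~\ref{lm_pool} with $f=v_{M_2}$, for which the stable distributions are those in $\M_2^0$.

\begin{itemize}
\item \emph{Every $\mu^r$ is in $\M_2^0$.} The chord of $v_{M_2}$ between $r$ and $1$ takes the value $(\frac19-r)/(1-r)\geq0=v_{M_2}(\frac13)$ at $\frac13$. Since $v_{M_2}$ is convex on $[r,\frac13]$ and on $[\frac13,1]$, the pair $r,1$ is affine dominating, and Lemma~\ref{lm_pool}(a) applies.

\item \emph{For $r>0$, $\mu^r$ is in $\M_1^0$.} Take $\nu\in C_1^0(\mu^r)$. Like $\mu^r$, it is concentrated on $[r,1]$ and has mean $\frac16$, so $B_1=[r,\frac13)$ has positive probability. Suppose that $B_2=(\frac13,\frac23)$ does too. The conditional means of $\nu$ on $B_1$ and $B_2$ average to $\frac13$ with some positive weights $\beta_1,\beta_2$. As $v_{M_2}$ is negative on $B_1$ and zero on $B_2$, Lemma~\ref{lm_pool}(b) gives the contradiction
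$$0=v_{M_2}(\tfrac13)\leq\beta_1\E_\nu[v_{M_2}\mid B_1]+\beta_2\E_\nu[v_{M_2}\mid B_2]<0.$$
So $\nu(B_2)=0$, and $\E_\nu[v_{M_1}]=0=\E_{\mu^r}[v_{M_1}]$.

\item \emph{The limit $\mu^0$ is not in $\M_1^0$.} Let $\nu=\frac23\delta_0+\frac13\delta_{1/2}$, a contraction of $\mu^0$. On $[0,\frac12]$, the function $v_{M_2}$ is non-positive and vanishes at both ends. Hence $\nu\in\M_2^0$ by Lemma~\ref{lm_pool}(a). But $\E_\nu[v_{M_1}]=\frac1{18}>0=\E_{\mu^0}[v_{M_1}]$.
\end{itemize}

Thus $\M_1^0$ is not closed. Every $\mu$ with mean $p$ satisfies $\E_\mu[q^2]\leq\E_\mu[q]=\frac16$, with equality only for $\mu^0$, while $\E_{\mu^r}[q^2]\to\frac16$ as $r\to0$. So the supremum in~\eqref{eq_cav_many} is $\frac16$ and is not attained. By Theorem~\ref{th_many}(ii), there is no equilibrium.

Intuitively, the sender wants to reveal as much as possible. Full information lets $M_1$ switch to the beliefs $0$ and $\frac12$, which $M_2$ forwards, whereas moving the low belief slightly above $0$ takes this option away. Appending mediators with constant utilities extends the example to every $n\geq2$. The example concerns the equilibrium notion of ABS, which includes~(E2); we make no claim about equilibria without that refinement.
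\end{example}

\appendix

\section{Blackwell's Theory}\label{app_blackwell}

Like ABS, we use the classical description of garbling.

\begin{theorem}[Blackwell~\cite{Blackwell}; Strassen~\cite{Strassen}]\label{th_blackwell}
Let a signal induce the distribution of posteriors $\mu$. For a distribution $\nu$ on $\Delta(\Omega)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\nu\preceq\mu$;
\item[(b)] there are random variables $X\sim\mu$ and $Y\sim\nu$ with $\E[X\mid Y]=Y$;
\item[(c)] some policy applied to the signal induces the distribution of posteriors $\nu$.
\end{itemize}
\end{theorem}

The contractions of full information are exactly the distributions with mean $p$, so these are what the sender can induce. In particular, if $\sum_k\alpha_kq_k=p$, she induces $\sum_k\alpha_k\delta_{q_k}$ by sending signal $k$ with probability $\alpha_kq_k(\omega)/p(\omega)$ in state $\omega$~\cite{AM,KG}.

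\section{Proof of Theorem~\ref{th_one}}\label{app_one}

Call $\mu$ \emph{stable} for a bounded measurable function $f$ if $\E_\nu[f]\leq\E_\mu[f]$ for all $\nu\preceq\mu$.

\begin{lemma}\label{lm_pool}
\begin{itemize}
\item[(a)] If $q_1,\ldots,q_d$ are affine dominating with respect to $f$, then every distribution $\mu$ on these points is stable for $f$.
\item[(b)] If $\mu$ is stable for $f$ and $B_1,\ldots,B_d$ are Borel sets of positive $\mu$-probability, not necessarily distinct, then for all weights $\beta$,
$$f\Big(\sum_k\beta_k\,\E_\mu[q\mid B_k]\Big)\leq\sum_k\beta_k\,\E_\mu[f\mid B_k].$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Given $\nu\preceq\mu$, take $X$ and $Y$ from Theorem~\ref{th_blackwell}(b). Conditionally on $Y$, the variable $X$ is a lottery over $q_1,\ldots,q_d$ with mean $Y$. Hence $f(Y)\leq\E[f(X)\mid Y]$. Now take expectations.

(b) Let $\tau=\sum_k\beta_k\,\mu(\cdot\mid B_k)$, let $x$ be its mean, and let $c=\min_k\mu(B_k)>0$. Then $c\tau\leq\mu$, so $\nu=\mu-c\tau+c\delta_x$ is a probability measure. By Jensen's inequality, $\nu\preceq\mu$. Stability gives $0\geq\E_\nu[f]-\E_\mu[f]=c\big(f(x)-\E_\tau[f]\big)$, which is the claim.
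\end{proof}

From now on, stability refers to $f=v_M$. Let $V$ be the supremum of $\E_\mu[v_S]$ over stable $\mu$ with mean $p$. It is finite, as $\delta_p$ is stable and $v_S$ is bounded.

\begin{lemma}\label{lm_cells}
Under Assumption~\ref{as}, the maximum in~\eqref{eq_cav} is attained and equals $V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm_pool}(a), no feasible point of~\eqref{eq_cav} has value above $V$. We construct one with value at least $V$.

For each integer $t\geq1$, pick a stable $\mu^t$ with mean $p$ and $\E_{\mu^t}[v_S]\geq V-1/t$. Partition $\Delta(\Omega)$ into finitely many Borel cells of diameter at most $1/t$, and discard the cells of $\mu^t$-probability zero. Consider the linear program with one variable $a_B\geq0$ for each remaining cell $B$:
$$\text{maximize }\ \sum_Ba_B\,\E_{\mu^t}[v_S\mid B]\qquad\text{subject to}\qquad\sum_Ba_B\,\E_{\mu^t}[q\mid B]=p.$$
The constraint consists of $d$ equations, and adding them up gives $\sum_Ba_B=1$. The point $a_B=\mu^t(B)$ is feasible and has value $\E_{\mu^t}[v_S]$. So the feasible set is a non-empty polytope, and an optimal vertex has value at least $V-1/t$. A vertex has at most $d$ non-zero coordinates, since the corresponding columns are linearly independent.

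List the cells used by this vertex as $B_1^t,\ldots,B_d^t$ and their weights as $\alpha_1^t,\ldots,\alpha_d^t$, repeating a cell with weight zero if necessary. Write $\avg{g}_k^t=\E_{\mu^t}[g\mid B_k^t]$. The program and Lemma~\ref{lm_pool}(b) give
\begin{gather}
\sum_k\alpha_k^t\avg{q}_k^t=p,\qquad\sum_k\alpha_k^t\avg{v_S}_k^t\geq V-\frac1t,\label{eq_lp}\\
v_M\Big(\sum_k\beta_k\avg{q}_k^t\Big)\leq\sum_k\beta_k\avg{v_M}_k^t\qquad\text{for all weights }\beta.\label{eq_pool}
\end{gather}

Pass to a subsequence along which $\alpha_k^t\to\alpha_k$ and $\avg{q}_k^t\to q_k$ for every $k$. All points of $B_k^t$ are within $1/t$ of $\avg{q}_k^t$, so every neighborhood of $q_k$ eventually contains $B_k^t$. By Assumption~\ref{as},
$$\avg{v_M}_k^t\to v_M(q_k)\qquad\text{and}\qquad\limsup_t\,\avg{v_S}_k^t\leq v_S(q_k).$$
In the limit, \eqref{eq_pool} says that $(q_1,\ldots,q_d)\in D$, and \eqref{eq_lp} says that $\sum_k\alpha_kq_k=p$ and $\sum_k\alpha_kv_S(q_k)\geq V$.
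\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_one} and Corollary~\ref{cor}]
If the sender induces $\mu$, the outcomes available to the mediator are the contractions of $\mu$, by Theorem~\ref{th_blackwell}. They form a closed subset of the weakly compact space $\Delta(\Delta(\Omega))$, and $v_M$ is continuous, so she has a best reply. She therefore has a strategy satisfying (E1) and~(E2): reveal fully when that is a best reply, and use any best reply otherwise.

Fix any strategy of the mediator satisfying (E1) and~(E2). Whatever $\mu$ the sender induces, the outcome $\nu$ is the mediator's best contraction of $\mu$. Every contraction of $\nu$ is a contraction of $\mu$, so $\nu$ is stable. It has mean $p$, and so the sender gets at most $V$.

Now let the sender use $d$ signals to induce $\sum_k\alpha_k\delta_{q_k}$, where $(q,\alpha)$ is optimal in~\eqref{eq_cav}. This distribution is stable by Lemma~\ref{lm_pool}(a), so the mediator forwards it by~(E2), and the sender gets $V$ by Lemma~\ref{lm_cells}. Hence this policy is a best reply and completes an equilibrium, and every best reply of the sender gives her $V=\cav_D[v_S](p)$.
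\end{proof}

\section{Proof of Theorem~\ref{th_many}}\label{app_many}

\begin{lemma}\label{lm_menu}
Let $\varepsilon\geq0$ and $0\leq i\leq n$. Suppose that the strategies of mediators $i+1,\ldots,n$ satisfy (E1) and~(E2) at all histories. Consider any history of agent $i$, and let $\mu$ be the distribution of her beliefs there.
\begin{itemize}
\item[(a)] If her policy induces the distribution $\nu$ of the next agent's beliefs, then the outcome belongs to $\M_{i+1}^\varepsilon$, and it equals $\nu$ whenever $\nu\in\M_{i+1}^\varepsilon$.
\item[(b)] The set of outcomes that she can bring about is exactly $C_i^\varepsilon(\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{th_blackwell}, agent $i$ can induce every $\nu\preceq\mu$, and every outcome is a contraction of $\mu$. So (a) implies~(b). We prove (a) by downward induction; it is trivial for $i=n$.

Assume both claims for some $i\geq1$, and let mediator $i$ also satisfy (E1) and~(E2). Suppose that agent $i-1$ induces the distribution $\mu$ of mediator $i$'s beliefs, and let $\lambda$ be the outcome. By (b) and~(E1), $\lambda$ belongs to $C_i^\varepsilon(\mu)$ and is $\varepsilon$-optimal there for mediator $i$. It is then $\varepsilon$-optimal in the subset $C_i^\varepsilon(\lambda)$, which means that $\lambda\in\M_i^\varepsilon$.

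If $\mu\in\M_i^\varepsilon\subset\M_{i+1}^\varepsilon$, then full revelation by mediator $i$ leads to the outcome $\mu$, by~(a). This outcome is $\varepsilon$-optimal in $C_i^\varepsilon(\mu)$ by the definition of $\M_i^\varepsilon$. So (E2) requires full revelation, and $\lambda=\mu$. This proves (a) for $i-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_many}]
Define the strategies of mediators $n,\ldots,1$ in this order. At each history, the mediator reveals fully if that is an $\varepsilon$-best reply, and uses any $\varepsilon$-best reply otherwise. This yields (E1) and~(E2), provided that $\varepsilon$-best replies exist. For $\varepsilon>0$ they do, since payoffs are bounded. For $\varepsilon=0$, by Lemma~\ref{lm_menu}(b), mediator $i$ has a best reply exactly when her payoff attains a maximum on $C_i^0(\mu)$, where $\mu$ is the distribution of her beliefs. Every $\mu$ with mean $p$ occurs at some history of hers: the sender induces it and the earlier mediators forward it. Hence, for $\varepsilon=0$, mediators' strategies satisfying (E1) and~(E2) exist if and only if the condition on mediators in~(ii) holds.

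Against any mediators' strategies satisfying (E1) and~(E2), the sender picks the outcome from $\{\mu\in\M_1^\varepsilon\mid\E_\mu[q]=p\}$, by Lemma~\ref{lm_menu}(b) with $i=0$. Her policy completes an $\varepsilon$-equilibrium exactly when her payoff is within $\varepsilon$ of the supremum~\eqref{eq_cav_many}. For $\varepsilon>0$, such policies exist and come arbitrarily close to the supremum, which proves~(i). For $\varepsilon=0$, they are the policies that attain it, which proves~(ii).
\end{proof}

\end{document}
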